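\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Transcendence of special values and a functional equation
for spectral zeta functions of non-commutative harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the spectral zeta function $\zeta_Q(s)$ of the non-commutative harmonic oscillator at every negative odd integer. Each value is a linear combination of $1$ and two fixed incomplete elliptic integrals. For algebraic parameters $\alpha\ne\beta$, we prove that $\zeta_Q(-1)$ and all but finitely many of $\zeta_Q(-3),\zeta_Q(-5),\dots$ are transcendental, and that these values span a space of dimension exactly three over $\Qb$. We also prove a functional equation under $s\mapsto1-s$ whose dual side is given by a monodromy determinant. The dual side is a Dirichlet series if and only if $\alpha=\beta$.

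\smallskip\noindent
{\bfseries Keywords:} spectral zeta function, non-commutative harmonic oscillator, elliptic integral, transcendence, functional equation.

\smallskip\noindent
{\bfseries 2020 Mathematics Subject Classification:} 11M41, 11J89, 34M60.
\end{abstract}

\section{Introduction}

Fix positive numbers $\alpha,\beta$ with $\alpha\beta>1$. The \emph{non-commutative harmonic oscillator} of Parmeggiani and Wakayama \cite{PW} is the self-adjoint operator
\[
Q=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}
\Bigl(-\frac{\partial_x^2}2+\frac{x^2}2\Bigr)
+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Bigl(x\partial_x+\frac12\Bigr)
\]
on $L^2(\R)\otimes\C^2$. Its eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ define the spectral zeta function
\[
\zeta_Q(s)=\sum_{j=1}^\infty\lambda_j^{-s}\qquad(\Re s>1).
\]
Ichinose and Wakayama \cite{IW1} proved that $\zeta_Q(s)$ is meromorphic on $\C$, with a single pole at $s=1$ and zeros at $s=0,-2,-4,\dots$. For $\alpha=\beta$ it equals $2(\alpha^2-1)^{-s/2}(2^s-1)\zeta(s)$. The guiding question of the subject is how much of the arithmetic of $\zeta(s)$ persists for $\alpha\ne\beta$.

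Most work has concerned positive integers. Starting from \cite{IW2}, Ochiai \cite{O2} obtained
\[
\zeta_Q(2)=\frac{\pi^2(\alpha+\beta)^2}{4\alpha\beta(\alpha\beta-1)}
\Bigl\{1+\Bigl(\frac{\alpha-\beta}{\alpha+\beta}\Bigr)^2
{}_2F_1\Bigl(\frac14,\frac34;1;\frac1{1-\alpha\beta}\Bigr)^2\Bigr\},
\]
and Kimoto and Wakayama \cite{KW1} expressed $\zeta_Q(3)$ by Ap\'ery-like numbers. For general $k\ge2$, the value $\zeta_Q(k)$ is a sum of $k$-fold integrals \cite{KW2,N2,WZ}.

The values at negative odd integers play the role of the Bernoulli numbers. They are multiples of the heat coefficients of \cite{IW1}, and to our knowledge they have not been evaluated in closed form. Wakayama and Zudilin raise this problem in the concluding section of \cite{WZ}. Kimoto and Wakayama \cite{KW3} ask whether these values are related to those at positive integers. Both papers expect that there is no functional equation of the classical kind. In this paper we evaluate the values, study their arithmetic nature, give such a relation, and prove a precise form of that expectation.

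Put
\begin{gather*}
\sigma=\alpha+\beta,\qquad \tau=\alpha-\beta,\\
r=\sqrt{\alpha\beta}-\sqrt{\alpha\beta-1},\qquad
\mu=\frac{4\sqrt{\alpha\beta(\alpha\beta-1)}}{\sigma}=\frac{r^{-2}-r^2}{\sigma}.
\end{gather*}
For $\alpha\neq\beta$ the curve
\[
\mathcal C:\quad y^2=(1+w^2)^2+\tau^2w^2
\]
has genus one. Taking $y>0$ for real $w$, we set
\[
I_0=\int_0^r\frac{dw}y,\qquad I_2=\int_0^r\frac{w^2\,dw}y .
\]

\begin{thm}\label{thm:values}
Let $\alpha\ne\beta$. For every odd $n\ge1$ we have
\[
\zeta_Q(-n)=a_n+b_nI_0+c_nI_2,
\]
where $a_n\in\Q(\alpha,\beta,r)$ and $b_n,c_n\in\Q(\alpha,\beta)$ are computed from the recurrence \eqref{eq:rec} and the formula \eqref{eq:explicit}. The first value is
\begin{equation}\label{eq:first}
\zeta_Q(-1)=\frac\mu{24}+\frac{\tau^2}8\int_0^r
\frac{(1-w^2)^2(4\sigma^2w^2-y^2)}{y^5}\,dw .
\end{equation}
\end{thm}

If $\alpha=\beta$ is algebraic, then all the $\zeta_Q(-n)$ are algebraic, by Euler's evaluation of $\zeta(-n)$. Our main result shows that this fails for every other pair of algebraic parameters.

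\begin{thm}\label{thm:main}
Let $\alpha\ne\beta$ be algebraic.
\begin{enumerate}
\item[\rm(i)] The number $\zeta_Q(-n)$ is transcendental for $n=1$ and for all sufficiently large odd $n$.
\item[\rm(ii)] The numbers $\zeta_Q(-1),\zeta_Q(-3),\zeta_Q(-5),\dots$ span a $\Qb$-vector space of dimension exactly three, with basis $1,I_0,I_2$.
\end{enumerate}
\end{thm}

To state the functional equation, let $M(x)$ be the monodromy matrix over $0\le\theta\le4\pi$ of the system
\begin{equation}\label{eq:A}
A(\theta)u'+\frac14A'(\theta)u=-\frac x2\,u,\qquad
A(\theta)=\begin{pmatrix}\alpha&\cos\theta\\\cos\theta&\beta\end{pmatrix},
\end{equation}
and define, for $\Re s>1$,
\[
Z(x)=\det(1+M(x)),\qquad
\zeta_Q^*(s)=-\frac{(2\pi)^{s-1}}{\Gamma(s-1)}\int_0^\infty x^{s-2}\log Z(x)\,dx .
\]

\begin{thm}\label{thm:fe}
The function $\zeta_Q^*(s)$ extends to an entire function, and
\begin{equation}\label{eq:fe}
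\zeta_Q(1-s)=2(2\pi)^{-s}\,\Gamma(s)\cos\frac{\pi s}2\;\zeta_Q^*(s).
\end{equation}
Moreover, $\zeta_Q^*(s)$ is given in some right half-plane by an absolutely convergent series $\sum d_k\nu_k^{-s}$ with $0<\nu_1<\nu_2<\cdots\to\infty$ if and only if $\alpha=\beta$.
\end{thm}

For $\alpha=\beta$, the identity \eqref{eq:fe} is Hurwitz's formula for $\zeta(1-s,\frac12)$.

The contents are arranged as follows. In \S2 we express the spectral determinant of $Q$ through a Fuchsian system. We prove Theorem \ref{thm:values} in \S3 and \eqref{eq:fe} in \S4. The main difficulty in Theorem \ref{thm:main} is to show that $b_n$ and $c_n$ do not both vanish. For this we find, in \S5, the exact growth in $n$ of an associated period of $\mathcal C$. That section also completes the proof of Theorem \ref{thm:fe}. Theorem \ref{thm:main} is proved in \S6, and \S7 contains remarks and problems. One estimate is deferred to the appendix.

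Several ingredients are due to others. The Fuchsian description of the eigenvalue problem originates with Ochiai \cite{O1}, and we use it in the unit disk form studied by Nakahama \cite{N1}. Reading zeta values from the WKB expansion of a determinant is Voros's method of trace identities \cite{V}. In \S5 we combine Wronskian ratios of the kind used in \cite{V,GMN} with a dispersion relation in the manner of Bender and Wu \cite{BW}. The input from transcendence theory is Schneider's theorem \cite{Sch}.

Conjugation by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ interchanges $\alpha$ and $\beta$, so we assume $\tau\ge0$. We write $E=\operatorname{diag}(1,-1)$, and $\zeta(s,x)$ for the Hurwitz zeta function. The letter $\kappa$ ranges over $\{\frac14,\frac34\}$. Constants may depend on $\alpha$ and $\beta$.

\section{Definitions and basic results}

Let $L_\pm=\frac14(x\mp\partial_x)^2$, so that $x\partial_x+\frac12=L_--L_+$. Let $\phi_0$ be the normalized Hermite function of degree $2\kappa-\frac12\in\{0,1\}$, and put $\phi_k=L_+^k\phi_0/(2\kappa)_k$. The $\phi_k$ form an orthogonal basis of the even or the odd functions. They are eigenfunctions of $\frac12(x^2-\partial_x^2)$ with eigenvalues $2k+2\kappa$, and
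\[
L_+\phi_k=(k+2\kappa)\phi_{k+1},\qquad L_-\phi_k=k\phi_{k-1},\qquad
\|\phi_k\|^2=k!/(2\kappa)_k .
\]
Send $\phi_k$ to $(iw)^k$ and conjugate by $\operatorname{diag}(1,i)$. The eigenvalue equation of $Q$ becomes
\begin{equation}\label{eq:ode}
Pf'+\kappa P'f=\lambda f,\qquad
P(w)=\begin{pmatrix}2\alpha w&1+w^2\\1+w^2&2\beta w\end{pmatrix}.
\end{equation}
The zeros of $\Delta=\det P=\sigma^2w^2-y^2$ are $\pm r$ and $\pm1/r$. An eigenfunction gives a solution holomorphic in $|w|<1$. Conversely, such a solution is holomorphic in $|w|<1/r$. Its coefficients decay exponentially, so it comes from a Schwartz function.

Direct calculation gives the following.

\begin{lem}\label{lem:sym}
Let $f$ solve \eqref{eq:ode} with parameters $(\kappa,\lambda)$. Then $(Sf)(w)=Ef(-w)$ is a solution for $(\kappa,\lambda)$, and $w^{-2\kappa}f(1/w)$ is a solution for $(\kappa,-\lambda)$. If $\tilde f$ is a solution for $(1-\kappa,-\lambda)$, then $\tilde f^\T Pf$ is constant. \qed
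\end{lem}

The matrix $P$ has eigenvalues $p_\pm=\sigma w\pm y$, with eigenvectors $\e_+=(\cos\vartheta,\sin\vartheta)^\T$ and $\e_-=(-\sin\vartheta,\cos\vartheta)^\T$, where
\[
\cos2\vartheta=\frac{\tau w}y,\qquad \sin2\vartheta=\frac{1+w^2}y,\qquad \vartheta(0)=\frac\pi4 .
\]
Note that $p_+>0$ on $[0,1]$, $p_+(0)=1$, $p_-(r)=0$ and $p_-'(r)=\mu$. Put
\begin{gather*}
t=\vartheta'=-\frac{\tau(1-w^2)}{2y^2},\qquad q_\pm=\sigma w\pm(1-2\kappa)y,\\
m=\tfrac12\Delta'+(1-2\kappa)\sigma(wy'-y).
\end{gather*}
For $f=g\e_++h\e_-$, the system \eqref{eq:ode} reads
\begin{equation}\label{eq:frame}
p_+g'=(\lambda-\kappa p_+')g+tq_+h,\qquad
p_-h'=(\lambda-\kappa p_-')h-tq_-g .
\end{equation}
Writing $h=p_+\eta g$, we obtain
\begin{align}
g'/g&=(\lambda-\kappa p_+')/p_++tq_+\eta,\label{eq:g}\\
2y\lambda\eta&=tq_-+\Delta\eta'+m\eta+tq_+\Delta\eta^2.\label{eq:ric}
\end{align}

At $w=r$ the system \eqref{eq:frame} has the residue matrix $\left(\begin{smallmatrix}0&0\\c&\rho\end{smallmatrix}\right)$, where $\rho=\lambda/\mu-\kappa$ and $c$ does not depend on $\lambda$. For $\rho\notin\Z_{\ge0}$ there is a unique solution $F=F_\kappa(w;\lambda)$ which is holomorphic at $r$ and has $g(r)=1$. Its $k$-th Taylor coefficient has the denominator $\prod_{j=0}^k(j-\rho)$, and $G=F/\Gamma(-\rho)$ is entire in $\lambda$. With $G=(G_1,G_2)^\T$, define
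\[
D_\kappa(\lambda)=G_1(0;\lambda)\,G_2(0;\lambda),\qquad D=D_{1/4}D_{3/4}.
\]

\begin{prop}\label{prop:det}
There are constants $c',c''$ such that
\[
D(\lambda)=e^{c'+c''\lambda}\prod_{j=1}^\infty\Bigl(1-\frac\lambda{\lambda_j}\Bigr)e^{\lambda/\lambda_j}.
\]
\end{prop}

\begin{proof}
Put $L=2+|\lambda|$. If $\rho$ is at distance at least $\frac14$ from $\Z_{\ge0}$, the Frobenius recurrence bounds the $k$-th Taylor coefficient of $F$ at $r$ by $C(CL)^k$. Thus $F$ is bounded at distance $1/(2CL)$ from $r$, and Gronwall's inequality gives $|F(0)|\le\exp O(L\log L)$. By the maximum principle, $D$ has order at most one. By Hadamard's theorem it remains to identify its zeros.

Fix $\kappa$ and $j\in\{1,2\}$. The solutions with $f_j(0)=0$ form a line, which is an eigenspace of $S$. Such a solution is holomorphic in the unit disk if and only if it is holomorphic at $r$. The four pairs $(\kappa,j)$ thus decompose $Q$ into four self-adjoint operators with simple eigenvalues. At a given $\lambda_0$ there are two cases.

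(1) Suppose $G(\,\cdot\,;\lambda_0)\neq0$. Then $G$ spans the solutions holomorphic at $r$. This is clear if $\rho\notin\Z_{\ge0}$. Otherwise $F$ has a pole at $\lambda_0$, so the recurrence with $g(r)=1$ cannot be solved at the step $k=\rho$, and the holomorphic solutions with $g(r)=0$ form a line.

(2) Suppose $G(\,\cdot\,;\lambda_0)=0$. Then $\rho\in\Z_{\ge0}$ and $F$ is regular at $\lambda_0$. Since $F$ is independent of the solution with leading term $(w-r)^\rho\e_-$, every solution is holomorphic at $r$.

In both cases $G_j(0;\lambda_0)=0$ if and only if $\lambda_0$ is an eigenvalue for the pair $(\kappa,j)$. Suppose this zero is multiple. In case (1) take $f^0=G$ and $f^1=\partial_\lambda G$. In case (2) take $f^0=F$, and let $f^1$ be $\partial_\lambda F$ plus a homogeneous solution chosen so that $f^1_j(0)=0$. Both functions are holomorphic at $r$, both have vanishing $j$-th component at $0$, and
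\[
(P\partial_w+\kappa P'-\lambda_0)f^1=f^0\ne0 .
\]
By uniqueness for the initial value problem at $0$, both are eigenvectors of $S$, so they are holomorphic at $-r$ too. They form a Jordan chain for $Q$, which contradicts self-adjointness.
\end{proof}

\section{Explicit formulas for $\zeta_Q(-n)$}

The equation \eqref{eq:ric} has a unique formal solution $\hat\eta_\kappa=\sum_{n\ge1}\eta_n\lambda^{-n}$. It is given by
\begin{equation}\label{eq:rec}
2y\,\eta_1=tq_-,\qquad
2y\,\eta_{n+1}=\Delta\eta_n'+m\eta_n+tq_+\Delta\sum_{j=1}^{n-1}\eta_j\eta_{n-j},
\end{equation}
so that $\eta_n\in\Q[\sigma,\tau,w,y,y^{-1}]$. Uniqueness implies
\begin{align}
\hat\eta_{1-\kappa}(w,-y;-\lambda)&=\hat\eta_\kappa(w,y;\lambda),\label{eq:s1}\\
\hat\eta_\kappa(-w,-y;\lambda)&=\hat\eta_\kappa(w,y;\lambda),\label{eq:s2}\\
\hat\eta_\kappa(1/w,y/w^2;-\lambda)&=w^2\hat\eta_\kappa(w,y;\lambda).\label{eq:s3}
\end{align}
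Indeed, the first two substitutions visibly preserve \eqref{eq:ric}, and the third is the inversion in Lemma \ref{lem:sym}. We introduce the differentials
\[
\omega_n=\sum_\kappa tq_+\eta_n\,dw .
\]
For instance,
\begin{equation}\label{eq:omega1}
\omega_1=\frac{\tau^2(1-w^2)^2(4\sigma^2w^2-y^2)}{16\,y^5}\,dw .
\end{equation}

We call a series $\sum_{n\ge1}\varphi_n\lambda^{-n}$ \emph{summable with sum} $\varphi$ if $\varphi$ is holomorphic in a half-plane $\Re\lambda<-R$ and satisfies there
\[
\Bigl|\varphi(\lambda)-\sum_{n<k}\varphi_n\lambda^{-n}\Bigr|\le C^kk!\,|\lambda|^{-k}\qquad(k\ge1).
\]
By Nevanlinna's theorem \cite{So}, the sum is unique, and the Borel transform $\sum\varphi_nz^{n-1}/(n-1)!$ continues holomorphically along the negative real axis. Summation is compatible with linear combinations, products and $\varphi\mapsto\log(1+\varphi)$. The next lemma is proved in the appendix.

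\begin{lem}\label{lem:wkb}
Let $g$ and $\eta$ belong to the solution $F_\kappa$. There is an $R$ such that $g$ has no zero on $[0,1]$ when $\Re\lambda<-R$. The series $\hat\eta_\kappa$ is summable with sum $\eta$, uniformly for $w\in[0,1]$.
\end{lem}

\begin{thm}\label{thm:explicit}
For every $n\ge1$ we have
\begin{equation}\label{eq:explicit}
\zeta_Q(-n)=2\Bigl(\frac\mu2\Bigr)^n\zeta\Bigl(-n,\frac12\Bigr)+2n\int_0^r\omega_n
-n\,[\lambda^{-n}]\sum_\kappa\log\bigl(1-\hat\eta_\kappa(0)^2\bigr),
\end{equation}
where $[\lambda^{-n}]$ extracts the coefficient of $\lambda^{-n}$.
\end{thm}

\begin{proof}
As $\vartheta(0)=\pi/4$, we have $2F_1(0)F_2(0)=g(0)^2(1-\eta(0)^2)$. By \eqref{eq:g}, up to a linear function of $\lambda$,
\begin{equation}\label{eq:logD}
\log D(\lambda)=\sum_\kappa\Bigl\{-2\log\Gamma\Bigl(\kappa-\frac\lambda\mu\Bigr)
-2\int_0^rtq_+\eta\,dw+\log(1-\eta(0)^2)\Bigr\}.
\end{equation}
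Lemma \ref{lem:wkb} and Stirling's formula give a complete asymptotic expansion of \eqref{eq:logD} as $\lambda\to-\infty$. By Proposition \ref{prop:det}, the function $\log D(-x)$ differs by a linear function from the sum in
\[
\int_0^\infty x^{-s-1}\sum_j\Bigl\{\log\Bigl(1+\frac x{\lambda_j}\Bigr)-\frac x{\lambda_j}\Bigr\}dx
=\frac{\pi\zeta_Q(s)}{s\sin\pi s}\qquad(1<\Re s<2).
\]
Continuing to the left and comparing residues at $s=-n$, we find
\begin{equation}\label{eq:trace}
\zeta_Q(-n)=-n\,[\lambda^{-n}]\log D(\lambda).
\end{equation}
The Gamma terms contribute $2\mu^n\sum_\kappa\zeta(-n,\kappa)=2(\mu/2)^n\zeta(-n,\frac12)$. The other terms give the rest of \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Let $n$ be odd. By \eqref{eq:s1} and \eqref{eq:s2}, the differential $\omega_n$ changes sign under $y\mapsto-y$ and is invariant under $(w,y)\mapsto(-w,-y)$. It is therefore a polynomial in $w^2$ times $dw/y^k$ with $k$ odd. The quartic $y^2$ is even and has simple roots, so the usual reduction of elliptic integrals gives
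\begin{equation}\label{eq:reduce}
2n\,\omega_n=(b_n+c_nw^2)\frac{dw}y+dH_n,\qquad H_n\in\Q(\alpha,\beta)[w,y,y^{-1}].
\end{equation}
Insert this in \eqref{eq:explicit}, noting that $y(0)=1$ and $y(r)=\sigma r$. The formula \eqref{eq:first} follows from \eqref{eq:omega1} and $\zeta(-1,\frac12)=\frac1{24}$.
\end{proof}

\section{The functional equation of $\zeta_Q(s)$}

The substitution $u(\theta)=e^{i\kappa\theta}f(e^{i\theta})$ turns \eqref{eq:ode} into
\begin{equation}\label{eq:circle}
Au'+\kappa A'u=\frac{i\lambda}2u\qquad(\theta\in\R),
\end{equation}
with $A$ as in \eqref{eq:A}. The operator $N=N_\kappa(\lambda)$ defined by $(Nu)(\theta)=Eu(\theta+\pi)$ acts on the solutions, and $M(x)=N_{1/4}(ix)^4$. Liouville's formula gives
\begin{equation}\label{eq:detN}
\det N=-e^{2\pi i\lambda/\mu}.
\end{equation}
The reflection $\theta\mapsto-\theta$ shows that $N(-\lambda)$ is conjugate to $N(\lambda)^{-1}$.

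Let $u$ and $v$ solve \eqref{eq:circle} for $(\kappa,\lambda)$ and $(1-\kappa,\lambda)$. Then $\langle v,u\rangle=v(-\theta)^\T A(\theta)u(\theta)$ does not depend on $\theta$. Evaluating $\langle Nv,u\rangle$ at $\theta=\pi$ and using $EA(\pi)=A(0)E$, we get
\begin{equation}\label{eq:adj}
\langle Nv,u\rangle=\langle v,Nu\rangle .
\end{equation}
In particular $N_{1/4}(\lambda)$ and $N_{3/4}(\lambda)$ have the same eigenvalues.

\begin{prop}\label{prop:reflection}
We have
\[
Z(x)=4e^{-4\pi x/\mu}\prod_{j=1}^\infty\Bigl(1+\frac{x^2}{\lambda_j^2}\Bigr).
\]
\end{prop}

\begin{proof}
Let $\lambda$ be generic. Identify a solution of \eqref{eq:ode} with its value at $0$, so that $S=E$, and continue it to $w=1$ by passing above $r$. Further continuation along the upper unit semicircle agrees with continuation from $0$ to $-1$ above $-r$. Hence $Nu$ corresponds to $e^{\pi i\kappa}Sf$ continued to $w=1$ \emph{below} $r$. Thus $N=e^{\pi i\kappa}TS$, where $T$ is the local monodromy at $r$.

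Put $\tilde F=F_{1-\kappa}(\,\cdot\,;-\lambda)$. The linear form $l(f)=\tilde F^\T Pf$ is invariant under $T$, and evaluation at $w=r$ gives $l(F)=p_+(r)$. Therefore
\[
T=1+(e^{2\pi i\rho}-1)\Pi,\qquad \Pi f=f-\frac{l(f)}{p_+(r)}F .
\]
Since $\Pi$ has rank one, the determinants $\det(T-E)$ and $\det(T+E)$ equal $2(e^{2\pi i\rho}-1)$ times $\Pi_{11}$ and $\Pi_{22}$, respectively. At $w=0$ we have $p_+(r)\Pi_{11}=\tilde F_1F_2$ and $p_+(r)\Pi_{22}=\tilde F_2F_1$. The exponent of the system for $\tilde F$ is $-1-\rho$, and $\Gamma(-\rho)\Gamma(1+\rho)=-\pi/\sin\pi\rho$. It follows that
\[
\det(N^2-e^{2\pi i\kappa})=C\,e^{2\pi i\lambda/\mu}D_\kappa(\lambda)D_{1-\kappa}(-\lambda)
\]
with a constant $C\ne0$. The product over $\kappa$ of the left-hand sides is $\det(1+N^4)$. Proposition \ref{prop:det} now gives the assertion up to a constant factor. Finally, $N(0)$ has determinant $-1$ and is conjugate to its inverse. So its trace is zero, $N(0)^2=1$ and $Z(0)=4$.
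\end{proof}

\begin{proof}[Proof of \eqref{eq:fe}]
A real solution of \eqref{eq:A} satisfies $(u^\T Au)'=-x|u|^2+\frac12u^\T A'u$. Hence $M(x)$ and $\log Z(x)$ decay exponentially as $x\to\infty$. Also $\log Z$ is analytic on $[0,\infty)$, so $\zeta_Q^*$ is entire. For $1<\Re s<2$, Proposition \ref{prop:reflection} gives
\begin{align*}
\frac{\pi\zeta_Q(s)}{s\sin(\pi s/2)}
={}&\int_0^1x^{-s-1}\Bigl(\log\frac{Z(x)}4+\frac{4\pi x}\mu\Bigr)dx\\
&+\int_1^\infty x^{-s-1}\log Z(x)\,dx+\frac{4\pi}{\mu(s-1)}-\frac{\log4}s .
\end{align*}
This identity continues to $\Re s<2$. For $\Re s<0$ its right-hand side equals $\int_0^\infty x^{-s-1}\log Z(x)\,dx$. Replacing $s$ by $1-s$ gives \eqref{eq:fe}.
\end{proof}

The Taylor coefficients and the moments of $\log Z$ now relate the values at positive and negative integers, as asked in \cite{KW3}.

\begin{cor}
For $|x|<\lambda_1$ we have
\[
\log Z(x)=\log4-\frac{4\pi x}\mu+\sum_{k=1}^\infty\frac{(-1)^{k-1}}k\zeta_Q(2k)x^{2k},
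\]
and for $k\ge1$ we have
\[
(-1)^{k-1}\zeta_Q(1-2k)=\frac{2k-1}\pi\int_0^\infty x^{2k-2}\log Z(x)\,dx>0 .
\]
\end{cor}

\begin{proof}
Only the inequality needs proof. The matrix $N(ix)$ is real and has negative determinant. Its eigenvalues are thus real and non-zero, so $Z(x)>1$.
\end{proof}

\section{Growth of the periods of $\omega_n$}

From now on $\tau>0$. On the unit circle $w=e^{i\theta}$ we have
\[
y=2wY,\qquad Y=\sqrt{\cos^2\theta+\tau^2/4},\qquad p_\pm=w(\sigma\pm2Y),
\]
and $0<2Y<\sigma$. In particular the circle lifts to a closed cycle on $\mathcal C$. Put
\[
\ell_\pm=\int_0^\pi\frac{d\theta}{\sigma\pm2Y},\qquad
K_n=\int_{\theta=0}^{\theta=\pi}tq_+\eta_n\,dw,
\]
and
\[
\hat\Lambda=\exp\Bigl(i\ell_+\lambda+\sum_{n\ge1}K_n\lambda^{-n}\Bigr).
\]
Then $\ell_+<\ell_-$ and $\ell_++\ell_-=2\pi/\mu$.

Let $u$ and $v$ be the solutions of \eqref{eq:circle} which come from $F_\kappa(\,\cdot\,;\lambda)$ and $F_{1-\kappa}(\,\cdot\,;\lambda)$, each rescaled so that $g=1$ at $w=1$. For large $\lambda$ in the sector $|\arg(-\lambda)|\le\pi/4$, Lemma \ref{lem:wkb} gives
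\begin{equation}\label{eq:vu}
\langle v,u\rangle=\tfrac12p_+(1)+O(\lambda^{-2}).
\end{equation}
We may therefore define holomorphic functions there by
\[
\xi_\pm=\frac{\langle v,N^{\pm1}u\rangle}{\langle v,u\rangle},\qquad X=1-\xi_+\xi_- .
\]

\begin{lem}\label{lem:circle}
In this sector, $\xi_\pm$ has the asymptotic expansion $\hat\Lambda^{\pm1}$ uniformly for $\pm\Im\lambda\ge0$. For large $\lambda$ in any closed sector inside the upper half-plane, $N(\lambda)$ has a unique eigenvalue $\Lambda(\lambda)$ of largest modulus, and $\Lambda$ has the asymptotic expansion $\hat\Lambda$.
\end{lem}

\begin{proof}
Regard all quantities as functions of $\theta$. We have $\vartheta(\pi)=-\vartheta(0)$, so $E\e_\pm(\pi)=\pm\e_\pm(0)$, and also $p_+(\pi)=-p_+(0)$. By \eqref{eq:g}, the operator $N$ therefore replaces the initial data $(g(0),\eta(0))$ by
\begin{equation}\label{eq:Ndata}
\Bigl(g(0)\exp\Bigl(i\ell_+\lambda+\int_{\theta=0}^{\theta=\pi}tq_+\eta\,dw\Bigr),\ \eta(\pi)\Bigr),
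\end{equation}
provided $\eta$ stays finite. Fix $k\ge1$ and put $\varepsilon=\eta-\sum_{n\le k}\eta_n\lambda^{-n}$. The truncated sum has period $\pi$ by \eqref{eq:s2}. As long as $|\varepsilon|\le1$, the equation \eqref{eq:ric} gives
\[
\frac{d\varepsilon}{d\theta}=\Bigl(\frac{4iY\lambda}{\sigma^2-4Y^2}+O(1)\Bigr)\varepsilon+O(\lambda^{-k}).
\]

For the solution $u$ we have $\varepsilon(0)=O(\lambda^{-k})$ by Lemma \ref{lem:wkb}. If $\Im\lambda\ge0$, Gronwall's inequality extends this bound to $[0,\pi]$. Then \eqref{eq:Ndata} and \eqref{eq:vu} give the expansion of $\xi_+$. For $\xi_-$ use the interval $[-\pi,0]$.

If $\Im\lambda\ge c|\lambda|$ and $\lambda$ is large, the flow from $0$ to $\pi$ maps the disk $|\varepsilon|\le|\lambda|^{-k}$ into itself. A fixed point gives an eigenvector of $N$, and \eqref{eq:Ndata} gives its eigenvalue with relative error $O(\lambda^{-k})$. By \eqref{eq:detN} the other eigenvalue is $-e^{i\ell_-\lambda}(1+o(1))$, which has smaller modulus.
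\end{proof}

Since $\Lambda$ does not depend on $\kappa$, neither does $K_n$. Hence
\begin{equation}\label{eq:K}
\oint_{|w|=1}\omega_n=4K_n,\qquad
4K_1=-\frac{i\tau^2}{32}\int_0^{2\pi}\frac{(\sigma^2-Y^2)\sin^2\theta}{Y^5}\,d\theta\ne0 .
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:fe}]
If $\alpha=\beta$, Hurwitz's formula gives $\zeta_Q^*(s)=2(\mu/2)^{s-1}\sum_{k\ge1}(-1)^kk^{-s}$. Now let $\alpha\neq\beta$, and suppose that $\zeta_Q^*(s)=\sum d_k\nu_k^{-s}$ with $d_1\ne0$. By uniqueness of Mellin transforms,
\[
\log Z(x)=-\sum_k\frac{d_k}{\nu_k}e^{-2\pi\nu_kx}
=-\frac{d_1}{\nu_1}e^{-2\pi\nu_1x}\bigl(1+O(e^{-cx})\bigr)\qquad(x\to\infty)
\]
for some $c>0$. But Lemma \ref{lem:circle} gives
\[
\log Z(x)=e^{-4\ell_+x}\Bigl(1+\frac{4K_1}{ix}+O(x^{-2})\Bigr).
\]
These are incompatible, since $K_1\ne0$.
\end{proof}

On the negative real axis $X$ has the asymptotic expansion zero. We now find its true size, by writing it as a product of two Wronskians.

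\begin{lem}\label{lem:X}
The principal value $B=4\,\mathrm{p.v.}\!\int_0^1y\,dw/\Delta$ is positive, and
\[
X(\lambda)=e^{B\lambda}\bigl(1+O(\lambda^{-1})\bigr)\qquad(|\arg(-\lambda)|\le\pi/4).
\]
\end{lem}

\begin{proof}
Pair $v,N^{-1}v$ with $u,Nu$ and take the determinant. By \eqref{eq:adj},
\begin{equation}\label{eq:gram}
\langle v,u\rangle^2X=\det A\cdot\det(u,Nu)\cdot\det(v,N^{-1}v)\Big|_{\theta=0}.
\end{equation}
Let $f$ be the rescaled $F_\kappa$ which corresponds to $u$, and put $W=\det(f,Sf)$. As in the proof of Proposition \ref{prop:reflection}, the factor $\det(u,Nu)$ equals $e^{\pi i\kappa}W(1)$, where $W$ is continued from $0$ along a path $\gamma_-$ passing below $r$. We have
\[
W(0)=-g(0)^2(1-\eta(0)^2),\qquad
\frac{W'}W=\frac\lambda{p_+}+\frac\lambda{p_-}-\kappa\frac{\Delta'}\Delta .
\]
Moreover, by \eqref{eq:g} and Lemma \ref{lem:wkb},
\[
g(0)=p_+(1)^\kappa\exp\Bigl(-\lambda\int_0^1\frac{dw}{p_+}\Bigr)\bigl(1+O(\lambda^{-1})\bigr).
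\]
Now $\Delta(0)=-1$, the argument of $\Delta$ increases by $\pi$ along $\gamma_-$, and $1/p_--1/p_+=2y/\Delta$. Therefore
\[
\det(u,Nu)\big|_{\theta=0}=-\Bigl(\frac{p_+(1)}{p_-(1)}\Bigr)^{\kappa}
\exp\Bigl(\lambda\int_{\gamma_-}\frac{2y}\Delta\,dw\Bigr)\bigl(1+O(\lambda^{-1})\bigr).
\]
The same formula holds for $\det(v,N^{-1}v)$, with $1-\kappa$ in place of $\kappa$ and with the conjugate path $\gamma_+$. Insert these in \eqref{eq:gram}, together with \eqref{eq:vu} and $\det A(0)=p_+(1)p_-(1)/4$. This gives the formula for $X$.

We have $B=4\Re\int_{\gamma_+}y\,dw/\Delta$. Deform $\gamma_+$ inside the first quadrant of the unit disk to the segment $[0,i]$ followed by the arc from $i$ to $1$. The segment contains one zero $iw_0$ of $y$, with $0<w_0<1$. The differential $y\,dw/\Delta$ is purely imaginary on $[0,iw_0]$ and on the arc. On $[iw_0,i]$ we have $y=i|y|$ and $\Delta<0$, so it is positive there. Thus $B>0$.
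\end{proof}

\begin{thm}\label{thm:growth}
We have $K_n=0$ for even $n$. As $n\to\infty$ through odd integers,
\[
K_n=\frac{(n-1)!}{\pi i\,B^{n}}\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr).
\]
\end{thm}

\begin{proof}
Choose $0<\psi<\pi/4$ so small that $B_1=B\cos\psi+(\ell_--\ell_+)\sin\psi$ exceeds $B$. By the Cayley--Hamilton theorem, $\tr N=\xi_++\xi_-\det N$. If $\Lambda_1$ denotes the eigenvalue other than $\Lambda$, it follows that
\[
(\xi_+-\Lambda)(\xi_+-\Lambda_1)=X\Lambda\Lambda_1 .
\]
Lemmas \ref{lem:circle} and \ref{lem:X} now give
\begin{equation}\label{eq:j1}
\xi_+(\lambda)/\Lambda(\lambda)=1+O(e^{-B_1|\lambda|})\qquad(\arg\lambda=\pi-\psi).
\end{equation}
The same argument for $N(\lambda)^{-1}$, which is conjugate to $N(-\lambda)$, gives
\begin{equation}\label{eq:j2}
\xi_-(\lambda)/\Lambda(-\lambda)=1+O(e^{-B_1|\lambda|})\qquad(\arg\lambda=\pi+\psi).
\end{equation}

For $|\lambda|\ge R$, with $R$ large and fixed, define a piecewise holomorphic function by
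\[
\Phi(\lambda)=\begin{cases}
\log(e^{-i\ell_+\lambda}\Lambda),&\psi<\arg\lambda<\pi-\psi,\\
\log(e^{-i\ell_+\lambda}\xi_+),&\pi-\psi<\arg\lambda<\pi,\\
-\log(e^{i\ell_+\lambda}\xi_-),&\pi<\arg\lambda<\pi+\psi,
\end{cases}
\]
and by $\Phi(-\lambda)=-\Phi(\lambda)$ elsewhere. The logarithms are the principal ones. In the three displayed sectors $\Phi\sim\sum K_n\lambda^{-n}$, uniformly up to the boundary. By \eqref{eq:j2} this series is odd. So $K_n=0$ for even $n$, and the expansion holds in all six sectors.

Consequently $2\pi iK_n$ is the limit of $\oint\lambda^{n-1}\Phi\,d\lambda$ over circles of growing radius. Apply Cauchy's theorem in each sector. The circle $|\lambda|=R$ contributes $O(R^n)$. The four oblique rays contribute $O((n-1)!\,B_1^{-n})$, by \eqref{eq:j1} and \eqref{eq:j2}. On the negative axis, the upper boundary value of $\Phi$ minus the lower one is $\log(\xi_+\xi_-)=\log(1-X)$. For odd $n$ the two real rays contribute equally. Hence
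\[
2\pi iK_n=-2\int_R^\infty x^{n-1}\log\bigl(1-X(-x)\bigr)dx+O\bigl(R^n+(n-1)!\,B_1^{-n}\bigr).
\]
Since $-\log(1-X(-x))=e^{-Bx}(1+O(1/x))$, the theorem follows.
\end{proof}

\section{Transcendence properties of $\zeta_Q(-n)$}

Let $\alpha\neq\beta$ be algebraic. We use the following theorem of Schneider \cite{Sch}. \emph{Let $\wp$ be a Weierstrass function with algebraic invariants, and let $\zeta_\wp$ be the associated Weierstrass zeta function. If $z_0$ is not a period and $\wp(z_0)$ is algebraic, then $1,z_0,\zeta_\wp(z_0)$ are linearly independent over $\Qb$.}

\begin{lem}\label{lem:schneider}
The numbers $1,I_0,I_2$ are linearly independent over $\Qb$.
\end{lem}

\begin{proof}
Uniformize $\mathcal C$ by $z=\int dw/y$, with origin $(0,1)$. Then $z_0=I_0$ corresponds to the algebraic point $(r,\sigma r)\ne(0,1)$. The differentials $dw/y$ and $w^2dw/y$ have no residues and form a basis of the de Rham cohomology of $\mathcal C$. For algebraic $(b,c)\ne(0,0)$, a primitive of $(b+cw^2)dw/y$ therefore has the form $b'z+c'\zeta_\wp(z)+H$, with algebraic $(b',c')\neq(0,0)$ and $H\in\Qb(\mathcal C)$. Its value at $z=0$ is algebraic, and its value at $z_0$ is transcendental by Schneider's theorem.
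\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
If $\zeta_Q(-n)$ is algebraic, then $b_n=c_n=0$ by Lemma \ref{lem:schneider}. By \eqref{eq:reduce} the differential $\omega_n$ is then exact, so $K_n=0$. This is excluded by \eqref{eq:K} for $n=1$, and by Theorem \ref{thm:growth} for large odd $n$.
\end{proof}

For part (ii) we need a second period. The extended real axis, with $y>0$, is a closed cycle on $\mathcal C$. It meets the lift of the unit circle once, at $w=1$, so the two cycles form a homology basis. By \eqref{eq:s1}--\eqref{eq:s3}, the period of $\omega_n$ over the real cycle is $4V_n$ for odd $n$, where
\[
V_n=\int_0^1\omega_n .
\]

\begin{lem}\label{lem:V}
The series $\sum_{n\ \mathrm{odd}}V_n\lambda^{-n}$ is summable, and the derivative of its sum $V$ extends meromorphically to $\C$. Moreover $V_1>0$.
\end{lem}

\begin{proof}
The values at $w=0$ and $w=1$ of the functions $g$ and $\eta$ of Lemma \ref{lem:wkb} are meromorphic in $\lambda\in\C$. By \eqref{eq:g}, the full series $\hat V=\sum_{n\ge1}V_n\lambda^{-n}$ is summable, and its sum is $\sum_\kappa\log(g(1)/g(0))$ plus a linear function. It remains to treat its even part.

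The constant $\tilde f^\T Pf$ of Lemma \ref{lem:sym} equals $g\tilde gp_+(1+\Delta\eta\tilde\eta)$. Take its logarithmic derivative for the formal solutions, integrate, and sum over $\kappa$. This gives
\[
\hat V(\lambda)+\hat V(-\lambda)
=-\sum_\kappa\Bigl[\log\bigl(1+\Delta\,\hat\eta_\kappa(\lambda)\,\hat\eta_{1-\kappa}(-\lambda)\bigr)\Bigr]_{w=0}^{w=1}.
\]
At $w=0$ we have $\hat\eta_{1-\kappa}(-\lambda)=\hat\eta_\kappa(\lambda)$, by \eqref{eq:s1} and \eqref{eq:s2}. At $w=1$ we have $\hat\eta_{1-\kappa}(-\lambda)=\hat\eta_{1-\kappa}(\lambda)$, by \eqref{eq:s3}. So the right-hand side is summable, and its sum is the logarithm of a meromorphic function. This proves the first assertion.

Put $k^2=1+\tau^2/4$ with $k>1$, and substitute $w^{-1}-w=2kx$ in \eqref{eq:omega1}. Since $\sigma^2>4k^2$,
\[
V_1>\frac{\tau^2}{32}\int_0^\infty
\frac d{dx}\Bigl(\frac{x^3}{(1+x^2)^2}\Bigr)\sqrt{\frac{1+x^2}{1+k^2x^2}}\;dx .
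\]
The square root is decreasing, so integration by parts shows that the integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By Lemma \ref{lem:schneider} it suffices to show that the algebraic vectors $(a_n,b_n,c_n)$, for odd $n$, span $\C^3$. The number $a+bI_0+cI_2$ and the two periods of $(b+cw^2)dw/y$ are linear coordinates on the space of vectors $(a,b,c)$. If the assertion fails, then by \eqref{eq:reduce} there is a non-trivial relation
\[
\gamma_0\,\frac{\zeta_Q(-n)}n+\gamma_1K_n+\gamma_2V_n=0\qquad\text{for all odd }n .
\]

The series $\sum_{n\ge1}\zeta_Q(-n)\lambda^{-n}/n$ has only odd terms, by \eqref{eq:fe}. It is summable, by \eqref{eq:logD}, \eqref{eq:trace}, Lemma \ref{lem:wkb} and the summability of Stirling's series. Its sum is
\[
U(\lambda)=-\log D(\lambda)+\frac{4\lambda}\mu\log(-\lambda)+\text{a linear function}.
\]
By Theorem \ref{thm:growth}, the Borel transform of $\sum K_n\lambda^{-n}$ is unbounded on $(-B,0)$, so this series is not summable. Together with Lemma \ref{lem:V}, this forces $\gamma_1=0$.

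Uniqueness of sums now gives $\gamma_0U+\gamma_2V=0$. The derivative $V'$ is meromorphic on $\C$, whereas $U'$ has a logarithmic branch point at $0$. Hence $\gamma_0=0$. Finally $V_1>0$ gives $\gamma_2=0$, a contradiction.
\end{proof}

\section{Remarks and problems}

\begin{rem}
Let $\alpha-\beta=2$. Then $\mathcal C$ is the curve $y^2=w^4+6w^2+1$, of $j$-invariant $1728$. Each of its infinitely many torsion points with $0<w<1$ and $y>0$ has the form $(r,\sigma r)$ for an admissible algebraic pair $(\alpha,\beta)$. For these pairs the space in Theorem \ref{thm:main} (ii) is spanned by $1$, a period and a quasi-period. It thus has the basis
\[
1,\qquad \Gamma(\tfrac14)^2/\sqrt\pi,\qquad \pi^{3/2}/\Gamma(\tfrac14)^2 .
\]
\end{rem}

For each pair $(\alpha,\beta)$, Theorem \ref{thm:main} (i) leaves finitely many odd $n\ge3$ undecided. We have shown that $iK_1>0$ and that $iK_n$ is asymptotic to a positive sequence. A positive answer to the following would remove all exceptions.

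\begin{prob}
Is $iK_n>0$ for every odd $n$ and all $\alpha\ne\beta$? \qed
\end{prob}

The method does not decide the arithmetic nature of the values at positive odd integers.

\begin{prob}
Is $\zeta_Q(3)$ irrational for all algebraic $\alpha\ne\beta$? \qed
\end{prob}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:wkb}]
Choose a small complex neighbourhood of $[0,1]$ on whose closure $y\neq0$, and let $d(w)\le1$ be the distance to its boundary. By Cauchy's inequality, a bound $|\varphi|\le d^{-n}$ implies $|\varphi'|\le e(n+1)d^{-n-1}$. Also $\sum_{j=1}^{n-1}j!\,(n-j)!\le n!$. Induction in \eqref{eq:rec} therefore gives $|\eta_n|\le C^nn!\,d^{-n}$. In particular $|\eta_n|\le C_0^nn!$ on $[0,1]$.

Let $J=\lfloor|\lambda|/(4C_0)\rfloor$ and $\eta^*=\sum_{n<J}\eta_n\lambda^{-n}$. Then $|\eta_n\lambda^{-n}|\le4^{-n}$ for $n\le J$. Substituting $\eta^*$ in \eqref{eq:ric} leaves the error
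\[
\mathcal E=2y\,\eta_J\lambda^{1-J}+tq_+\Delta\sum_{\substack{j,k<J\\ j+k\ge J}}\eta_j\eta_k\lambda^{-j-k}.
\]
It is bounded on $[0,1]$ by $\delta=Ce^{-c|\lambda|}$ for some $c>0$. The function $\varepsilon=\eta-\eta^*$ is meromorphic in $w$, is regular at $r$, and satisfies
\[
\Delta\varepsilon'=\bigl(2y\lambda-m-tq_+\Delta(2\eta^*+\varepsilon)\bigr)\varepsilon-\mathcal E .
\]
Let $\Re\lambda<-R$ with $R$ large, and recall that $y\ge1$ on $[0,1]$. Setting $w=r$ gives $|\varepsilon(r)|\le\delta<1$. Wherever $|\varepsilon|\le1$ we have
\[
\tfrac12\Delta\,(|\varepsilon|^2)'\le-|\varepsilon|^2+\delta|\varepsilon| .
\]
On $[0,1]$ the function $\Delta$ has the sign of $w-r$. Thus, whenever $\delta<|\varepsilon|\le1$, the modulus $|\varepsilon|$ decreases as $w$ moves away from $r$. It follows that $|\varepsilon|\le\delta$ on all of $[0,1]$. In particular $\eta$ has no pole there, and by \eqref{eq:g} the function $g$ has no zero there.

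Finally, let $k\ge1$. We have $e^{-c|\lambda|}\le k!\,(c|\lambda|)^{-k}$. If $k\le J$, the terms of $\eta^*$ with $n\ge k$ add up to at most $2C_0^kk!\,|\lambda|^{-k}$. If $k>J$, then $4C_0k>|\lambda|$, and the terms $\eta_n\lambda^{-n}$ with $J\le n<k$ add up to at most $k(4C_0k/|\lambda|)^k$. In either case
\[
\Bigl|\eta-\sum_{n<k}\eta_n\lambda^{-n}\Bigr|\le C^kk!\,|\lambda|^{-k}
\]
for a suitable $C$.
\end{proof}

\begin{thebibliography}{KW3}
\bibitem[BW]{BW} C. M. Bender and T. T. Wu, Anharmonic oscillator. II. A study of perturbation theory in large order, \emph{Phys. Rev. D} \textbf{7} (1973), 1620--1636.
\bibitem[GMN]{GMN} D. Gaiotto, G. W. Moore and A. Neitzke, Wall-crossing, Hitchin systems, and the WKB approximation, \emph{Adv. Math.} \textbf{234} (2013), 239--403.
\bibitem[IW1]{IW1} T. Ichinose and M. Wakayama, Zeta functions for the spectrum of the non-commutative harmonic oscillators, \emph{Comm. Math. Phys.} \textbf{258} (2005), 697--739.
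\bibitem[IW2]{IW2} T. Ichinose and M. Wakayama, Special values of the spectral zeta function of the non-commutative harmonic oscillator and confluent Heun equations, \emph{Kyushu J. Math.} \textbf{59} (2005), 39--100.
\bibitem[KW1]{KW1} K. Kimoto and M. Wakayama, Ap\'ery-like numbers arising from special values of spectral zeta functions for non-commutative harmonic oscillators, \emph{Kyushu J. Math.} \textbf{60} (2006), 383--404.
\bibitem[KW2]{KW2} K. Kimoto and M. Wakayama, Ap\'ery-like numbers for non-commutative harmonic oscillators and automorphic integrals, arXiv:1905.01775.
\bibitem[KW3]{KW3} K. Kimoto and M. Wakayama, Partition functions for non-commutative harmonic oscillators and related divergent series, arXiv:2312.07912.
\bibitem[N1]{N1} R. Nakahama, Representation theory of $\mathfrak{sl}(2,\R)\simeq\mathfrak{su}(1,1)$ and a generalization of non-commutative harmonic oscillators, arXiv:2310.17118.
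\bibitem[N2]{N2} R. Nakahama, Special values of spectral zeta functions of one-, two-photon quantum Rabi models and non-commutative harmonic oscillators, arXiv:2602.01628.
\bibitem[O1]{O1} H. Ochiai, Non-commutative harmonic oscillators and Fuchsian ordinary differential operators, \emph{Comm. Math. Phys.} \textbf{217} (2001), 357--373.
\bibitem[O2]{O2} H. Ochiai, A special value of the spectral zeta function of the non-commutative harmonic oscillators, \emph{Ramanujan J.} \textbf{15} (2008), 31--36.
\bibitem[PW]{PW} A. Parmeggiani and M. Wakayama, Non-commutative harmonic oscillators I, \emph{Forum Math.} \textbf{14} (2002), 539--604.
\bibitem[Sch]{Sch} Th. Schneider, Arithmetische Untersuchungen elliptischer Integrale, \emph{Math. Ann.} \textbf{113} (1937), 1--13.
\bibitem[So]{So} A. D. Sokal, An improvement of Watson's theorem on Borel summability, \emph{J. Math. Phys.} \textbf{21} (1980), 261--263.
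\bibitem[V]{V} A. Voros, The return of the quartic oscillator. The complex WKB method, \emph{Ann. Inst. H. Poincar\'e Sect. A} \textbf{39} (1983), 211--338.
\bibitem[WZ]{WZ} M. Wakayama and W. Zudilin, Combinatorics of noncommutative harmonic oscillator determinant, arXiv:2611.07626.
\end{thebibliography}

\end{document}
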